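\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\textup{\theenumi}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Xcal}{\mathcal X}

\begin{document}
\title{Exponential Moments of Affine Diffusions: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filipovi\'c and Mayerhofer proved that an affine diffusion on
$\R^m_+\times\R^n$ has a finite exponential moment exactly as long as
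the associated Riccati solution exists, and that the affine transform
formula holds on the corresponding complex strip. We derive this
theorem from It\^o's formula and the inequalities of Jensen and
Gronwall. The main step encloses the Riccati solution between two
bounds that do not depend on time. The proof needs no analytic
continuation, no comparison theorem and no information on how the
solution depends on its initial value.
\end{abstract}

\section{Introduction}

Pricing in affine models rests on the transform formula
\begin{equation}\label{atf}
 \Ex\left[\e^{u^\top X(T)}\mid\Fcal_t\right]
 =\e^{\phi(T-t,u)+\psi(T-t,u)^\top X(t)},
\end{equation}
in which $\phi$ and $\psi$ solve Riccati equations. For imaginary $u$
this is the defining property of an affine process \cite{dfs}.
Applications require arguments with non-zero real part, and then the
moment and the Riccati solution may both explode. Glasserman and
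Kim~\cite{gk} proved, for mean reverting diffusions on
$\R^m_+\times\R^n$ and real $u$, that the two explosions coincide.
Filipovi\'c and Mayerhofer~\cite[Theorem~3.3]{fm} removed the mean
reversion hypothesis and obtained \eqref{atf} on a full complex strip.
Extensions to jumps and to other state spaces are due to Spreij and
Veerman~\cite{sv} and to Keller-Ressel and Mayerhofer~\cite{km}.

The proof in \cite{fm} varies $u$. It continues \eqref{atf}
analytically from the imaginary arguments, and it studies the blow-up
of $\psi$ as $u$ approaches the boundary of its domain. In this paper
$u$ stays fixed, and only time varies.

In Section~\ref{secric} we prove \eqref{atf} for as long as the Riccati
solutions started at $u$ and at $\Re u$ both exist. The modulus of the
right-hand side is a positive martingale times an increasing process,
and this observation takes the place of analytic continuation. In
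Section~\ref{seccan} we deduce the theorem of Filipovi\'c and
Mayerhofer (Theorem~\ref{main}). Its hard part, that a finite moment
prevents the Riccati solution from exploding, comes from inserting
\eqref{atf} into Jensen's inequalities
\begin{equation}\label{jensen}
 \Ex[Y]\le\Ex\Big[\log\Ex\big[\e^Y\mid\Fcal_t\big]\Big]
 \le\log\Ex\big[\e^Y\big].
\end{equation}
The remarks after the proof correct one clause of the original
statement and compare the argument with earlier ones. The appendix
proves the standard linear growth estimate that we need. No result of
\cite{fm}, or from the theory of affine processes, is assumed.

\section{Affine Diffusions and Riccati Equations}\label{secric}

Let $\Xcal\subset\R^d$ be closed with non-empty interior. Let
$b\in\R^d$, let $\Bcal$ be a real matrix with columns
$\beta_1,\dots,\beta_d\in\R^d$, and let $\rho:\Xcal\to\R^{d\times d}$ be
measurable with
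\[ \rho(x)\rho(x)^\top=\alpha(x):=a+\sum_{i=1}^d x_i\alpha_i \]
for symmetric matrices $a,\alpha_i$. We suppose that, for each
$x\in\Xcal$, we are given an $\Xcal$-valued solution $X=X^x$ of
\begin{equation}\label{sde}
 dX=(b+\Bcal X)\,dt+\rho(X)\,dW,\qquad X(0)=x,
\end{equation}
where $W$ is a $d$-dimensional $(\Fcal_t)$-Brownian motion. The
associated Riccati equations are
\begin{equation}\label{ric}
\begin{aligned}
 \partial_t\phi&=\tfrac12\psi^\top a\,\psi+b^\top\psi,
   &\phi(0,u)&=0,\\
 \partial_t\psi_i&=\tfrac12\psi^\top\alpha_i\,\psi+\beta_i^\top\psi,
   \qquad&\psi_i(0,u)&=u_i,\qquad 1\le i\le d.
\end{aligned}
\end{equation}
By the Picard--Lindel\"of theorem they have, for each $u\in\C^d$, a
unique solution on a maximal interval $[0,t_+(u))$, and it is real if
$u$ is real. A solution that is bounded on a finite interval can be
continued, and $\phi$ is obtained from $\psi$ by integration. Hence, for
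$\tau\ge0$,
\begin{equation}\label{cont}
 \text{$\psi(\cdot,u)$ is bounded on $[0,\tau]\cap[0,t_+(u))$}
 \quad\Longrightarrow\quad t_+(u)>\tau.
\end{equation}
For $K=\R$ or $\C$ and $\tau\ge0$, put
$\Dcal_K(\tau)=\{u\in K^d\mid t_+(u)>\tau\}$.

If $t>0$, a hypothesis on the time span $T-t$ need not make
$\e^{u^\top X(T)}$ integrable. We therefore read \eqref{atf} in the
usual localized sense: on each event $\{\|X(t)\|\le k\}$,
$k\in\mathbb N$, this variable is integrable and the identity holds.
For $t=0$ this asserts integrability. For an integrable variable it is
the ordinary meaning of \eqref{atf}.

\begin{lemma}\label{lematf}
Let $0\le t\le T$ and $x\in\Xcal$. If $u\in\Dcal_\C(T-t)$ and
$\Re u\in\Dcal_\R(T-t)$, then \eqref{atf} holds.
\end{lemma}

\begin{proof}
Fix $k\in\mathbb N$. It suffices to show that
\[ N_u(s)=1_{\{\|X(t)\|\le k\}}\,
   \e^{\phi(T-s,u)+\psi(T-s,u)^\top X(s)},\qquad t\le s\le T, \]
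is a martingale. By \eqref{sde} and \eqref{ric}, the exponent has the
differential
\[ \psi^\top\rho(X)\,dW-\tfrac12\psi^\top\alpha(X)\,\psi\,ds,
   \qquad\text{where }\psi=\psi(T-s,u). \]
Thus $N_u$ is a local martingale, with bounded initial value $N_u(t)$.
Write $\psi(T-s,u)=\xi(s)+\im\eta(s)$ with real $\xi$ and $\eta$.
Taking real parts in the exponent gives $|N_u|=LH$, where
\begin{align*}
 L(s)&=\exp\left(\int_t^s\xi^\top\rho(X)\,dW
       -\frac12\int_t^s\xi^\top\alpha(X)\,\xi\,dr\right),\\
 H(s)&=|N_u(t)|\exp\left(\frac12\int_t^s\eta^\top\alpha(X)\,\eta\,dr\right).
\end{align*}
The process $L$ is a martingale by Lemma~\ref{lemgrowth}, applied with
$\xi=0$ on $[0,t)$. The process $H$ is non-decreasing, because
$\alpha=\rho\rho^\top$.

If $u$ is real, then $\eta=0$, and $N_u=N_u(t)L$ is a martingale. For
general $u$, we apply this case to $\Re u$ and obtain
\[ |N_u(s)|=\Ex[L(T)H(s)\mid\Fcal_s]
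   \le\Ex\big[\,|N_u(T)|\mid\Fcal_s\big]
   =\Ex[N_{\Re u}(T)\mid\Fcal_s]=N_{\Re u}(s). \]
By path continuity, $|N_u|\le N_{\Re u}$ on all of $[t,T]$ almost
surely. The values of $N_u$ at stopping times in $[t,T]$ are therefore
uniformly integrable, and so $N_u$ is a martingale.
\end{proof}

\section{Exponential Moments on the Canonical State Space}\label{seccan}

From now on $\Xcal=\R^m_+\times\R^n$ with $m+n=d$. We put
$I=\{1,\dots,m\}$ and $J=\{m+1,\dots,d\}$, and use these sets as
subscripts for blocks of vectors and matrices. Of the admissibility
conditions \cite[(3.1)]{fm}, we need only the following:
\begin{equation}\label{adm}
\begin{gathered}
 \Bcal_{IJ}=0,\qquad \alpha_j=0\quad(j\in J),\\
 \alpha_{i,ii}\ge0,\qquad
 \alpha_{i,kl}=0\ \text{ if $k$ or $l$ lies in $I\setminus\{i\}$}
 \quad(i\in I).
\end{gathered}
\end{equation}
Let $\C_-=\{z\in\C\mid\Re z\le0\}$, let
$\Scal(U)=\{u\in\C^d\mid\Re u\in U\}$ for $U\subset\R^d$, and let
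\[ M(\tau)=\left\{u\in\R^d\;\middle|\;
   \Ex\big[\e^{u^\top X^x(\tau)}\big]<\infty
   \text{ for all }x\in\Xcal\right\}. \]
The next result is \cite[Theorem~3.3]{fm}. Concerning
part~\ref{p3}, see Remark~\ref{remconv}.

\begin{theorem}\label{main}
Assume \eqref{adm}. For all $\tau\ge0$, $0\le t\le T$ and $x\in\Xcal$:
\begin{enumerate}
\item\label{p1} $\Scal(\Dcal_\R(\tau))\subset\Dcal_\C(\tau)$;
\item\label{p2} $\Dcal_\R(\tau)=M(\tau)$;
\item\label{p3} $\Dcal_\R(\tau)$ is convex;
\item\label{p4} formula \eqref{atf} is valid for
  $u\in\Scal(\Dcal_\R(T-t))$;
\item\label{p5} formula \eqref{atf} is valid for
  $u\in\C^m_-\times\im\R^n$;
\item\label{p6} $M(t)\supseteq M(T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with \ref{p2}. Lemma~\ref{lematf} on the interval $[0,\tau]$
gives $\Dcal_\R(\tau)\subset M(\tau)$. Conversely, let $u\in M(\tau)$
and $x\in\Xcal$, and put $Y=u^\top X^x(\tau)$. Then $\e^Y$ is
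integrable by assumption, and $Y$ is integrable by
Lemma~\ref{lemgrowth}. For $s\in[0,\tau]\cap[0,t_+(u))$,
Lemma~\ref{lematf} on the interval $[\tau-s,\tau]$ gives
\[ \log\Ex\big[\e^Y\mid\Fcal_{\tau-s}\big]
   =\phi(s,u)+\psi(s,u)^\top X^x(\tau-s). \]
Jensen's inequalities \eqref{jensen} thus read
\begin{equation}\label{key}
 u^\top\Ex[X^x(\tau)]\;\le\;
 \phi(s,u)+\psi(s,u)^\top\Ex[X^x(\tau-s)]\;\le\;
 \log\Ex\big[\e^{u^\top X^x(\tau)}\big].
\end{equation}
The outer terms are finite and do not involve $s$, so the middle term
is bounded in $s$ for each $x$. Subtract its value at $x=0$ from its
value at the $i$th basis vector $x=e_i$. By \eqref{mean}, the difference
equals $\psi(s,u)^\top\e^{\Bcal(\tau-s)}e_i$. Hence the vector
$\e^{\Bcal^\top(\tau-s)}\psi(s,u)$ is bounded in $s$, and multiplying by
$\e^{-\Bcal^\top(\tau-s)}$ shows that $\psi(s,u)$ is bounded too. Now
\eqref{cont} yields $u\in\Dcal_\R(\tau)$.

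Next we prove \ref{p1}. Let $\Re u\in\Dcal_\R(\tau)$, let $s$ range over
$[0,\tau]\cap[0,t_+(u))$, and write $C$ for positive constants
independent of $s$. Lemma~\ref{lematf} on $[0,s]$ evaluates both sides
of $|\Ex[\e^{u^\top X^x(s)}]|\le\Ex[\e^{(\Re u)^\top X^x(s)}]$ and gives
\[ \Re\phi(s,u)+\Re\psi(s,u)^\top x
   \le\phi(s,\Re u)+\psi(s,\Re u)^\top x,\qquad x\in\Xcal. \]
Taking $x=\lambda e_i$ and letting $\lambda\to\infty$, we find
\[ \Re\psi_i(s,u)\le\psi_i(s,\Re u)\le C,\qquad i\in I. \]
Abbreviate $\psi=\psi(s,u)$. By \eqref{adm}, $\psi_J$ solves the linear
equation $\partial_s\psi_J=\Bcal_{JJ}^\top\psi_J$ and is thus bounded.
Also by \eqref{adm}, the form $\psi^\top\alpha_i\psi$ involves only
$\psi_i$ and $\psi_J$. So for $i\in I$ we have
$\partial_s\psi_i=\frac12\alpha_{i,ii}\psi_i^2+r_i$ with
$|r_i|\le C(1+\|\psi_I\|)$, and therefore
\begin{equation}\label{gron}
 \partial_s\|\psi_I\|^2
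 =\sum_{i\in I}\Big(\alpha_{i,ii}|\psi_i|^2\,\Re\psi_i
   +2\Re\big(\overline{\psi_i}\,r_i\big)\Big)
 \le C\big(1+\|\psi_I\|^2\big).
\end{equation}
Gronwall's inequality bounds $\psi_I$, and \eqref{cont} yields
$u\in\Dcal_\C(\tau)$.

Part~\ref{p4} follows from \ref{p1} and Lemma~\ref{lematf}.
Parts~\ref{p3} and \ref{p6} follow from \ref{p2}, since $M(\tau)$ is
convex by convexity of the exponential function, and $\Dcal_\R(\tau)$
decreases in $\tau$ by definition. Finally, if
$u\in\C^m_-\times\im\R^n$, then $\e^{(\Re u)^\top x}\le1$ on $\Xcal$.
Thus $\Re u\in M(T-t)=\Dcal_\R(T-t)$, and \ref{p5} is a case of
\ref{p4}.
\end{proof}

\begin{remark}\label{remconv}
Part~(iii) of \cite[Theorem~3.3]{fm} also asserts that the joint domain
$\Dcal_\R=\{(t,u)\in\R_+\times\R^d\mid t<t_+(u)\}$ is convex. This is
the only clause omitted above, and it is false in general. For the
admissible model $dX=\sqrt{2X}\,dW$ on $\R_+$ we have
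$\psi(t,u)=u/(1-tu)$ and $\Dcal_\R=\{tu<1\}$. This set contains $(2,0)$
and $(0,2)$ but not $(1,1)$. In any model, $(t,u)$ is the midpoint of
the points $(2t,0)$ and $(0,2u)$ of $\Dcal_\R$. Hence $\Dcal_\R$ is
convex if and only if no real solution of \eqref{ric} explodes.
\end{remark}

\begin{remark}
Unlike \cite{fm}, we have not assumed \eqref{atf} for imaginary $u$, and
we have used neither uniqueness for \eqref{sde} nor the Markov property.
Moreover, the proofs of \ref{p2}, \ref{p3} and \ref{p6} do not involve
\eqref{adm}. They apply to every state space of Section~\ref{secric},
convex or not, once $0$ and $e_i$ are replaced by an interior point
$x_0$ and by $x_0+\varepsilon e_i$ for small $\varepsilon>0$.
\end{remark}

\begin{remark}
The proof in \cite{fm} goes through four lemmas on the regularity of
characteristic functions (Lemmas~A.1--A.4 there), a comparison theorem
for Riccati systems (Lemma~B.4), a reduction to block-diagonal diffusion
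matrices, and a lemma on star-shapedness and blow-up along rays
(Lemma~B.5), which develops ideas of \cite{gk}. The factorization
$|N_u|=LH$ and the bound \eqref{key} replace all of these.

The later proofs cover more processes than ours. Spreij and
Veerman~\cite{sv} treat real arguments by a change of measure for
well-posed martingale problems, and complex ones by analytic extension.
The complex case in \cite{km} draws on the theory of convex,
quasi-monotone differential equations \cite{kms}. Cheridito and
Wugalter~\cite[Theorem~3.3]{cw} obtain a related result from the theory
of analytic characteristic functions.
\end{remark}

\begin{remark}
Several ingredients above are known. The closest earlier work is
\cite{sv}, and we follow its order: first the martingale property for
real $u$, then the converse, then complex $u$. The real case of
Lemma~\ref{lematf} is in essence \cite[Theorem~3.5]{sv} and
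\cite[Theorem~5.1]{kmk}. To our recollection, \cite[Section~4]{sv} also
conditions at an intermediate time and bounds the exponent from below
through the mean of $X$, and we claim neither idea. Dominating a complex
local martingale by a real martingale is familiar from Heston-type
models, where the domination is derived from the sign of $\Re\psi$; see
\cite[Section~7]{alp}. The estimate \eqref{gron} is the one used in
\cite[Section~6]{dfs} and in the proof of \cite[Theorem~3.2]{fm}.

Two steps appear to be new. The two-sided bound \eqref{key} settles the
converse without varying $u$. The monotonicity of $H$ yields the
domination without any prior estimate on $\psi$.
\end{remark}

\appendix

\section{A Linear Growth Estimate}

The following lemma is standard. Its first assertion is a criterion of
Bene\v{s} type, see \cite{kl}. We include the usual Lyapunov function
proof, in the setting of Section~\ref{secric}.

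\begin{lemma}\label{lemgrowth}
Let $x\in\Xcal$, and let $\xi:[0,T]\to\R^d$ be bounded and measurable.
Then the stochastic exponential $L$ of $\int_0^\cdot\xi^\top\rho(X)\,dW$
is a martingale on $[0,T]$. Moreover, for all $s\ge0$, $X^x(s)$ is
square integrable and
\begin{equation}\label{mean}
 \Ex[X^x(s)]=\e^{\Bcal s}x+\int_0^s\e^{\Bcal r}b\,dr.
\end{equation}
\end{lemma}

\begin{proof}
Put $V=1+\|X\|^2$. By It\^o's formula, the drift of $LV$ is
\[ L\Big(2X^\top\big(b+\Bcal X+\alpha(X)\xi\big)
   +\operatorname{tr}\alpha(X)\Big). \]
This is at most $CLV$ for some constant $C>0$, since $\alpha$ is affine
and $\xi$ is bounded. So $\e^{-Cs}L(s)V(s)$ is a positive local
supermartingale, and Fatou's lemma gives
\begin{equation}\label{lyap}
 \Ex[L(\sigma)V(\sigma)]\le C':=\e^{CT}(1+\|x\|^2)
\end{equation}
for all stopping times $\sigma\le T$. Let
$\sigma_k=\inf\{s\mid\|X(s)\|\ge k\}$. The integrand $\xi^\top\rho(X)$
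is bounded up to $\sigma_k$, so $L$ stopped at $\sigma_k$ is a
martingale. Splitting according to whether $\sigma_k>T$ or
$\sigma_k\le T$, and using \eqref{lyap} in the second case, we get
\[ 1=\Ex[L(\sigma_k\wedge T)]\le\Ex[L(T)]+C'/k^2. \]
Hence $\Ex[L(T)]\ge1=L(0)$, and the supermartingale $L$ is a martingale.

For $\xi=0$, \eqref{lyap} shows that $\Ex[\|X(s)\|^2]$ is bounded on
every finite interval. Consequently $\int_0^\cdot\rho(X)\,dW$ is a
martingale. Taking expectations in \eqref{sde} gives the linear equation
$\Ex[X(s)]=x+\int_0^s(b+\Bcal\,\Ex[X(r)])\,dr$, whose solution is
\eqref{mean}.
\end{proof}

\end{document}
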